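\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1.3in, centering]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ml}{\mathcal{M}_{lac}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cp}{\operatorname{cp}}

\title{Sharp endpoint bounds for the lacunary bilinear spherical maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that for $d\geq 2$ the lacunary bilinear spherical maximal function maps $L^1(\R^d)\times L^q(\R^d)$ to $L^{r,\infty}(\R^d)$, $1/r=1+1/q$, for every $q>1$. Hence it satisfies the weak type H\"older bound at every pair of exponents other than $(1,1)$. At that pair we prove a weak type inequality on $L\log^{\alpha}L\times L\log^{\beta}L$ for $\alpha+\beta\geq 1$, and we show that this condition is necessary, even for almost everywhere convergence of the averages. The upper bounds come from estimating the quotient of the operator by the Hardy-Littlewood maximal function of one input. The necessity comes from an arithmetic construction.
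\end{abstract}

\noindent\textbf{Keywords.} Bilinear spherical average, Calder\'on-Zygmund decomposition, lacunary maximal function, sumset, weak type estimate

\section{Introduction and main results}

Let $d\geq 2$, and let $A_tf(x)$ be the mean of $f$ over the sphere in $\R^d$ with center $x$ and radius $t$. By theorems of Stein \cite{stein} and Bourgain \cite{bourgain}, the operator $\mathcal{S}f=\sup_{t>0}|A_tf|$ is bounded on $L^p$ exactly when $p>\frac{d}{d-1}$. If only dyadic radii are kept, the range becomes $p>1$ (Calder\'on \cite{calderon}, Coifman and Weiss \cite{CW}). Near $L^1$, the lacunary operator maps $H^1$ to $L^{1,\infty}$ \cite{christ} and satisfies weak type estimates in $L\log\log L$ and slightly beyond \cite{STW,CK}.

This paper concerns the endpoint theory of the bilinear operator. With $\sigma$ the normalized surface measure on $S^{2d-1}\subset\R^d\times\R^d$, put
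\[
\A_t(f,g)(x)=\int_{S^{2d-1}}f(x-ty)g(x-tz)\,d\sigma(y,z),\qquad \Ml(f,g)=\sup_{k\in\Z}|\A_{2^k}(f,g)|.
\]
Jeong and Lee \cite{JL} proved the pointwise inequality
\begin{equation}\label{JLpointwise}
\sup_{t>0}|\A_t(f,g)|\lesssim Mf\cdot \mathcal{S}(|g|),
\end{equation}
where $M$ is the Hardy-Littlewood maximal function. Their argument involves spherical means of all radii even if $t$ is dyadic, so it gains nothing from lacunarity. Using Littlewood-Paley theory in both inputs, Borges and Foster \cite[Theorem 1]{BF} proved that
\begin{equation}\label{BFbound}
\Ml:L^p\times L^q\rightarrow L^r,\qquad p,q\in(1,\infty],\quad \tfrac1r=\tfrac1p+\tfrac1q.
\end{equation}
The same bounds for $d=1$ are due to Christ and Zhou \cite{CZ}.

Borges and Foster conjectured that \eqref{BFbound} persists for $p=1$ and $1<q<\infty$. Vergara \cite{vergara} recently showed that the strong bound fails at every point of this edge. As he explains, this also rules out the strong bounds on the edge that were stated in \cite{JL,CLS,CSS}; we do not use any of them. What remains is the question of weak type. For $q>\frac{d}{d-1}$ it follows from \eqref{JLpointwise}, and \cite{vergara} gives the sharp Lorentz indices in that range. For $q=\frac{d}{d-1}$ and $d\geq3$ there is a restricted weak type bound \cite{JL}. At the other end of the edge, Lee, Li, Wen and Wu \cite{LLWW} proved that $\Ml$ does not map $L^1\times L^1$, or even $H^1\times H^1$, to $L^{1/2,\infty}$. Our first theorem settles the range in between.

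\begin{thm}[Weak type bounds on the whole edge]\label{edge}
Let $d\geq2$, $1<q\leq\infty$ and $\frac1r=1+\frac1q$. Then
\begin{equation}\label{weakedge}
\|\Ml(f,g)\|_{L^{r,\infty}}\leq C_{d,q}\|f\|_1\|g\|_q.
\end{equation}
If $q<\infty$, then in fact $\Ml:L^1\times L^{q,s}\rightarrow L^{r,s}$ for all $0<s\leq\infty$. Consequently, for $p,q\in[1,\infty]$ and $\frac1r=\frac1p+\frac1q$, the operator $\Ml$ maps $L^p\times L^q$ to $L^{r,\infty}$ if and only if $(p,q)\neq(1,1)$.
\end{thm}

The next theorem determines how many logarithms are needed at the excluded point. Write $\Phi_\alpha(t)=t\log^\alpha(e+t)$.

\begin{thm}[Sharp logarithmic bounds at $L^1\times L^1$]\label{corner}
Let $d\geq2$ and $\alpha,\beta\geq0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\alpha+\beta\geq1$.
\item[(ii)] There is a constant $C$ such that for all $f,g$ and all $\lambda_1,\lambda_2>0$,
\[
|\{\Ml(f,g)>\lambda_1\lambda_2\}|\leq C\int_{\R^d}\Phi_\alpha\Big(\frac{|f|}{\lambda_1}\Big)+C\int_{\R^d}\Phi_\beta\Big(\frac{|g|}{\lambda_2}\Big).
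\]
\item[(iii)] Whenever $\Phi_\alpha(|f|)$ and $\Phi_\beta(|g|)$ are locally integrable, $\A_{2^k}(f,g)\rightarrow fg$ almost everywhere as $k\rightarrow-\infty$.
\end{enumerate}
\end{thm}

In particular $\Ml$ maps both $L^1\times L\log L$ and $L\log^{1/2}L\times L\log^{1/2}L$ to $L^{1/2,\infty}$ on every ball.

Theorem \ref{edge} comes from a lacunary substitute for \eqref{JLpointwise}. We write $\Ml(f,g)=Mf\cdot\mathcal{S}_fg$. The second factor depends on $f$, but its bounds do not.

\begin{thm}[Bounds for the quotient]\label{quotient}
Let $d\geq2$, let $f\neq0$ belong to $L^p$ for some $p\in[1,\infty]$, and set $\mathcal{S}_fg=\Ml(f,g)/Mf$. Then for $\lambda>0$ and $1<q\leq\infty$,
\[
|\{\mathcal{S}_fg>\lambda\}|\leq C_d\int_{\R^d}\Phi_1\Big(\frac{|g|}{\lambda}\Big),\qquad \|\mathcal{S}_fg\|_q\leq C_{d,q}\|g\|_q.
\]
\end{thm}

By H\"older's inequality this also contains \eqref{BFbound}. The necessity of $\alpha+\beta\geq1$ rests on the following example.

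\begin{thm}[Lower bound]\label{example}
Let $d\geq2$. There are $c,C>0$ such that the following holds for every large power of two $N$. There exist $f,g\geq0$ supported in the unit ball and a set $E\subset(0,1]$ of at most $N$ dyadic radii with
\[
\|f\|_1,\|g\|_1\leq1,\qquad \|f\|_\infty,\|g\|_\infty\leq e^{CN\log^3N},\qquad \Big|\Big\{\max_{t\in E}\A_t(f,g)\geq cN\Big\}\Big|\geq c.
\]
\end{thm}

\begin{rem}
Proposition \ref{singlescale} below shows that $\|\A_t(f,g)/Mf\|_1\lesssim\|g\|_1$. Together with Theorem \ref{example}, it implies that the largest $L^1\times L^1\rightarrow L^{1/2,\infty}$ norm of a maximal function over $N$ dyadic radii is comparable to $N$. The earlier lower bound was $\log N$ \cite{LLWW}. That bound holds also for $H^1$ inputs, which we do not consider.
\end{rem}

\begin{rem}
Theorem \ref{corner} is sharp for powers of the logarithm, but a small gap remains for general Orlicz classes. When $\alpha=0$, Theorem \ref{example} shows that $\Phi_1$ cannot be replaced in (ii) by $t\ell(t)$ with $\ell$ increasing and $\ell(t)=o(\log t/(\log\log t)^3)$. We do not know whether the factor $(\log\log t)^3$ can be removed. Our arguments do not cover $d=1$.
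\end{rem}

The point of the upper bounds is that, for fixed $f$, the linear operators $g\mapsto\A_t(f,g)/Mf$ are bounded on $L^1$ and $L^\infty$ and have small $L^2$ norm on functions of high frequency. No regularity of $f$ is needed for this. The scales are then summed by a Calder\'on-Zygmund argument of the kind used by Christ and Stein \cite{CS} for linear operators.

The example shares its outline with that of \cite{LLWW}: small bumps are placed according to labels on a tree of cubes, each pair of bumps produces a thin shell, and a second moment estimate controls the overlaps. In \cite{LLWW} a proportion about $1/k$ of the pairs of cubes is useful at the $k$th scale. We make a fixed proportion useful at every scale, with bumps that are not too narrow, by forcing many pairs of bumps to produce the same shell. The number of such coincidences is prescribed by a family of sumsets in a cyclic group.

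\medskip
\textbf{Plan of the article.} Section \ref{preliminaries} collects facts about linear and bilinear averages. Section \ref{pieces} treats the quotient at one scale. In Section \ref{upper} we prove Theorems \ref{edge} and \ref{quotient} and the positive part of Theorem \ref{corner}. In Section \ref{lower} we prove Theorem \ref{example} and finish the proof of Theorem \ref{corner}. The sumsets are constructed in the appendix.

\medskip
\textbf{Notation.} Constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $d$, unless exponents have been fixed. We write $\chi_E$ for the indicator function of $E$, $|E|$ for its Lebesgue measure and $\#E$ for its cardinality, and $\Z_m=\Z/m\Z$. If $J$ is a cube, $3J$ is the closed concentric cube with three times its side. Functions are Borel measurable.

\section{Preliminary facts}\label{preliminaries}

\subsection{Relevant facts about bilinear averages}

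Let $\sigma_{d-1}$ be the normalized measure on $S^{d-1}$. The slicing formula of \cite{JL} reads
\begin{equation}\label{slicing}
\int F\,d\sigma=c_d\int_{|y|<1}\int_{S^{d-1}}F\big(y,\sqrt{1-|y|^2}\,\theta\big)\,d\sigma_{d-1}(\theta)\,(1-|y|^2)^{\frac{d-2}{2}}dy.
\end{equation}
Since $d\geq2$, the weight is bounded. Therefore
\begin{equation}\label{trivial}
\A_t(|f|,|g|)\lesssim Mf\cdot\|g\|_\infty.
\end{equation}
For $0<\eta\leq1$, let $\A_1^\eta$ be defined as $\A_1$ with the integral restricted to $|z|\leq\eta$. The case $\eta=1$ of the next estimate is in \cite{IPS}.

\begin{prop}\label{L1}
For $0<\eta\leq1$ one has $\|\A_1^\eta(f,g)\|_1\lesssim\eta^{d-1}\|f\|_1\|g\|_1$.
\end{prop}

\begin{proof}
Take $f,g\geq0$. The rotation $y'=(y-z)/\sqrt2$, $z'=(y+z)/\sqrt2$ preserves $\sigma$, so
\[
\int\A_1^\eta(f,g)=\int g(b)\int f(b-\sqrt2y')\chi_{\{|z'-y'|\leq\sqrt2\eta\}}\,d\sigma(y',z')\,db.
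\]
Apply \eqref{slicing} to the inner integral. This bounds it by $C\|f\|_1$, which suffices if $\eta\geq1/4$. If $|z|\leq\eta<1/4$, then $\sqrt2|z'|\geq|y|-|z|\geq1/2$. For fixed $y'$, the point $z'$ is thus confined to a set of diameter $O(\eta)$ on a sphere of radius $\sim1$, and we gain the factor $\eta^{d-1}$.
\end{proof}

It follows that for locally integrable $f,g$, each $\A_t(f,g)$ is finite almost everywhere, and changing $f$ or $g$ on a null set changes it only on a null set.

\subsection{Relevant facts about linear averages}

We use the standard frequency localized form of the spherical maximal theorem. For $d\geq3$ it follows by interpolating Stein's $L^2$ estimate with the trivial one on $L^\infty$. For $d=2$ see \cite{bourgain,MSS}.

\begin{thm}[\cite{stein,bourgain,MSS}]\label{linear}
Let $d\geq2$. There is $\gamma_0>0$ such that if $R\geq1$ and $\hat g$ is supported in $\{R/2\leq|\xi|\leq2R\}$, then
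\[
\Big\|\sup_{1\leq t\leq2}|A_tg|\Big\|_4\lesssim R^{-\gamma_0}\|g\|_4.
\]
\end{thm}

\section{Decomposition of the quotient and bounds at a single scale}\label{pieces}

Let $f\neq0$ lie in some $L^p$, $1\leq p\leq\infty$, so that $0<Mf<\infty$ almost everywhere. Define the linear operators
\[
U_kg=\frac{\A_{2^k}(f,g)}{Mf},\qquad k\in\Z.
\]

\begin{prop}\label{singlescale}
There is $\gamma=\gamma(d)>0$ such that the following hold uniformly in $f$ and $k$.
\begin{enumerate}
\item[(a)] $\|U_kg\|_1\lesssim\|g\|_1$.
\item[(b)] If $s\geq1$ is an integer and $b\in L^2$ has integral zero on every dyadic cube of side $2^{k-s}$, then $\|U_kb\|_2\lesssim2^{-\gamma s}\|b\|_2$.
\end{enumerate}
\end{prop}

\begin{proof}
Dilating both inputs, we may take $k=0$. Set $U^\eta g=\A_1^\eta(f,g)/Mf$, so that $U^1=U_0$. On a unit dyadic cube $J$ we have $\A_1^\eta(f,g)=\A_1^\eta(f\chi_{3J},g\chi_{3J})$ and $Mf\gtrsim\|f\chi_{3J}\|_1$. Proposition \ref{L1} gives $\int_J|U^\eta g|\lesssim\eta^{d-1}\int_{3J}|g|$. Summing in $J$ and recalling \eqref{trivial},
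\begin{equation}\label{Ueta}
\|U^\eta\|_{L^1\rightarrow L^1}\lesssim\eta^{d-1},\qquad\|U^\eta\|_{L^\infty\rightarrow L^\infty}\lesssim1,\qquad\|U^\eta\|_{L^2\rightarrow L^2}\lesssim\eta^{1/2},
\end{equation}
the last bound by interpolation. This proves (a).

Fix a Schwartz function $\varphi$ with $\hat\varphi=1$ for $|\xi|\leq1$ and $\hat\varphi=0$ for $|\xi|\geq2$. Let $\varphi_j=2^{jd}\varphi(2^j\cdot)$ and $\psi_j=\varphi_j-\varphi_{j-1}$. Given $j\geq1$, choose $\eta=2^{-j/2}$. By \eqref{slicing},
\[
|(U_0-U^\eta)(g*\psi_j)|\lesssim\sup_{\eta\leq t\leq1}|A_t(g*\psi_j)|.
\]
Cover $[\eta,1]$ by the intervals $[2^{-i},2^{1-i}]$ with $1\leq i\leq\lceil j/2\rceil$, and rescale Theorem \ref{linear} to each of them. We obtain
\[
\|(U_0-U^\eta)(g*\psi_j)\|_4\lesssim\sum_{i\leq\lceil j/2\rceil}2^{-\gamma_0(j-i)}\|g\|_4\lesssim2^{-\gamma_0j/2}\|g\|_4.
\]
The same operator is uniformly bounded on $L^1$ by \eqref{Ueta}, so its $L^2$ norm is $O(2^{-\gamma_0j/3})$. Adding the $L^2$ bound for $U^\eta$, we get
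\begin{equation}\label{decay}
\|U_0(g*\psi_j)\|_2\lesssim2^{-2\gamma j}\|g\|_2,\qquad 2\gamma=\min\{\gamma_0/3,1/4\}.
\end{equation}

Now let $b$ be as in (b), put $j_0=\lfloor s/2\rfloor$, and write $b=b*\varphi_{j_0}+\sum_{j>j_0}b*\psi_j$ in $L^2$. By \eqref{decay} the sum contributes $O(2^{-\gamma s}\|b\|_2)$. If $c(y)$ is the center of the dyadic cube of side $2^{-s}$ containing $y$, then
\[
b*\varphi_{j_0}(x)=\int\big[\varphi_{j_0}(x-y)-\varphi_{j_0}(x-c(y))\big]b(y)\,dy.
\]
The bracket is $O\big(2^{j_0-s}2^{j_0d}(1+2^{j_0}|x-y|)^{-d-1}\big)$, so $\|b*\varphi_{j_0}\|_2\lesssim2^{-s/2}\|b\|_2$. Since $U_0$ is bounded on $L^2$, (b) follows.
\end{proof}

\section{Proof of the upper bounds}\label{upper}

All the upper bounds follow from the next proposition, in which the first input may vary with the size of the second.

\begin{prop}\label{multiscale}
Let $0\leq\alpha\leq1$, let $f_1\geq f_2\geq\dots\geq0$ lie in some $L^p$, $1\leq p\leq\infty$, and let $w\geq0$ be a function with
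\[
w\,Mf_m\leq m^{-\alpha}\quad\text{almost everywhere, for all }m\geq1.
\]
For $g\geq0$ put $g_m=g\chi_{\{2^{m-1}<g\leq2^m\}}$. Then, for a constant $C_0=C_0(d)$,
\[
\Big|\Big\{w\sup_{k\in\Z}\sum_{m\geq1}\A_{2^k}(f_m,g_m)>C_0\Big\}\Big|\lesssim\int_{\{g>1\}}\Phi_{1-\alpha}(g).
\]
\end{prop}

\begin{proof}
Let $I=\sum_{m\geq1}m^{1-\alpha}\|g_m\|_1$. This is comparable to the right side, and we assume that it is finite. Let $G=\sum_{m\geq1}g_m$, so $\|G\|_1\leq I$, and let $\{J\}$ be the maximal dyadic cubes on which $G$ has mean greater than $1$. These means are at most $2^d$, and $\Omega=\bigcup3J$ has measure $O(I)$. Off the cubes $G\leq1$ almost everywhere, while $G$ takes no values in $(0,1]$. So we may assume $G=0$ off the cubes. Write
\[
g_m=h_m+\sum_{i\in\Z}b_{m,i},\qquad h_m=\sum_J\Big(\frac1{|J|}\int_Jg_m\Big)\chi_J,
\]
where $b_{m,i}$ is the restriction of $g_m-h_m$ to the union of the cubes $J$ of side $2^i$. Then $\sum_mh_m\leq2^d$, and
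\begin{equation}\label{bsizes}
\sum_i\|b_{m,i}\|_1\leq2\|g_m\|_1,\qquad\sum_i\|b_{m,i}\|_2^2\leq\|g_m\|_2^2\leq2^mI.
\end{equation}

Let $U_{k,m}h=w\,\A_{2^k}(f_m,h)$. By the hypothesis on $w$, this operator satisfies both estimates of Proposition \ref{singlescale} with an extra factor $m^{-\alpha}$. By monotonicity and \eqref{trivial},
\[
\sum_mU_{k,m}h_m\leq w\,\A_{2^k}\Big(f_1,\sum_mh_m\Big)\lesssim w\,Mf_1\leq1.
\]
If $i\geq k$, then $U_{k,m}b_{m,i}$ vanishes outside $\Omega$. Hence, almost everywhere outside $\Omega$, we have $\sup_k\sum_mU_{k,m}g_m\leq C+F_1+F_2$, where
\[
F_1=\sum_{m\geq1}\sum_{1\leq s\leq m/\gamma}\sum_{k}|U_{k,m}b_{m,k-s}|,\qquad
F_2=\sum_{m\geq1}\sum_{s>m/\gamma}\Big(\sum_k|U_{k,m}b_{m,k-s}|^2\Big)^{1/2}.
\]
Proposition \ref{singlescale} and \eqref{bsizes} give
\[
\|F_1\|_1\lesssim\sum_m m\cdot m^{-\alpha}\|g_m\|_1=I,\qquad
\|F_2\|_2\lesssim\sum_m\sum_{s>m/\gamma}2^{-\gamma s}2^{m/2}I^{1/2}\lesssim I^{1/2}.
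\]
Thus $\{F_1>1\}\cup\{F_2>1\}$ has measure $O(I)$, and we take $C_0=C+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quotient}]
We may assume $f,g\geq0$. Apply Proposition \ref{multiscale} to $g/\lambda$ with $\alpha=0$, $f_m=f$ and $w=1/Mf$, and use \eqref{trivial} for the part where $g\leq\lambda$. This gives a constant $C_1=C_1(d)$ with
\begin{equation}\label{truncated}
|\{\mathcal{S}_fg>C_1\lambda\}|\lesssim\int_{\{g>\lambda\}}\Phi_1(g/\lambda).
\end{equation}
The first assertion follows because $\Phi_1(C_1t)\lesssim\Phi_1(t)$. For $1<q<\infty$, integrating \eqref{truncated} against $\lambda^{q-1}d\lambda$ yields
\[
\|\mathcal{S}_fg\|_q^q\leq C_{d,q}\|g\|_q^q\int_0^1\theta^{q-2}\log(e+1/\theta)\,d\theta,
\]
and the integral converges. The case $q=\infty$ is \eqref{trivial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{edge}]
Decreasing rearrangements satisfy
\[
\Ml(f,g)^*(2t)\leq(Mf)^*(t)\,(\mathcal{S}_fg)^*(t)\lesssim\|f\|_1\,t^{-1}(\mathcal{S}_fg)^*(t).
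\]
With Theorem \ref{quotient} this gives \eqref{weakedge}. By real interpolation the sublinear operator $\mathcal{S}_f$ is bounded on $L^{q,s}$ for $1<q<\infty$ and $0<s\leq\infty$, uniformly in $f$, so the same inequality gives the Lorentz bounds. The last assertion follows from \eqref{weakedge}, the symmetry of $\Ml$, \eqref{BFbound}, and the failure at $(1,1)$ given by \cite{LLWW} or Theorem \ref{example}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corner}, (i)$\Rightarrow$(ii)$\Rightarrow$(iii)]
Assume (i). Decreasing $\alpha$ and $\beta$, we may suppose that $\alpha+\beta=1$. By homogeneity and the doubling property of $\Phi_\alpha$, it suffices to prove, for $f,g\geq0$ and some $C=C(d)$, that
\[
|\{\Ml(f,g)>C\}|\lesssim I:=\int\Phi_\alpha(f)+\int\Phi_\beta(g).
\]
The set $\Omega=\{M(\Phi_\alpha(f))>1\}\cup\{M(\Phi_\beta(g))>1\}$ has measure $O(I)$. Sorting by the sizes of the two inputs,
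\begin{align*}
\A_t(f,g)\leq{}&\A_t(1,g)+\A_t(f,1)+\sum_{m\geq1}\A_t\big(f\chi_{\{f>2^{m-1}\}},\,g\chi_{\{2^{m-1}<g\leq2^m\}}\big)\\
&+\sum_{m\geq1}\A_t\big(f\chi_{\{2^{m-1}<f\leq2^m\}},\,g\chi_{\{g>2^{m-1}\}}\big).
\end{align*}
Outside $\Omega$ the first two terms are $O(1)$ by \eqref{trivial}. Since $\log(e+2^{m-1})\geq m/2$, the functions $f_m=f\chi_{\{f>2^{m-1}\}}$ satisfy $f_m\leq2m^{-\alpha}\Phi_\alpha(f)$. So Proposition \ref{multiscale} applies with $w=\frac12\chi_{\R^d\setminus\Omega}$. It shows that the first sum is at most $2C_0$ for all dyadic $t$, off a set of measure $O(I)$. The second sum is symmetric, and (ii) follows.

Assume (ii). As (iii) is local, let $f,g$ have compact support, and fix $\theta,\kappa>0$. Choose $R$ with $\int\Phi_\beta(|g|/R)<\kappa$, and then $f'\in C_c(\R^d)$ with $\int\Phi_\alpha(R|f-f'|/\theta)<\kappa$. By (ii) and Chebyshev's inequality, both $\Ml(f-f',g)$ and $|(f-f')g|$ are at most $\theta$ off a set of measure $O(\kappa)$. In the same way choose $g'\in C_c(\R^d)$ so that this holds for the pair $(f',g-g')$. Since $\A_t(f',g')\rightarrow f'g'$ everywhere as $t\rightarrow0$, we get $\limsup_{k\rightarrow-\infty}|\A_{2^k}(f,g)-fg|\leq4\theta$ off a set of measure $O(\kappa)$. Let $\kappa\rightarrow0$ and then $\theta\rightarrow0$.
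\end{proof}

\section{Proof of the lower bound}\label{lower}

We first describe the aim of the construction. We put mass one for $f$ and mass one for $g$ near each lattice point of a large cube, in bumps of radius $\delta$. Because
\begin{equation}\label{parallelogram}
2|x-a|^2+2|x-b|^2=|2x-u|^2+v,\qquad u=a+b,\quad v=|a-b|^2,
\end{equation}
bumps at $a$ and $b$ contribute to $\A_t(f,g)$ on a shell of thickness about $\delta$ determined by $(u,v)$. We want these shells to fill a proportion $1/N$ of space, so that $\A_t(f,g)$ has size $N$ on them. A cube of side $t$ contains $t^{2d}$ pairs of lattice points, so each pair should give about $t^{1-2d}/(N\delta)$ distinct shells. Distant pairs must therefore produce more coincidences than nearby pairs, and by a precise amount.

\subsection{Sumsets of prescribed size}

Let $N=2^n$ be large, and put
\[
K=N^2,\qquad t_k=K^k,\qquad T=K^N,\qquad\Lambda=K^{2d-1},\qquad\mathcal{K}=\{1,3,5,\dots,N-1\}.
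\]
Let $n'$ be the power of two in $[n,2n)$; it divides $K$. A \emph{word} is an element $\omega=(\omega_1,\dots,\omega_N)$ of $(\Z_{n'})^N$. Let $\tau(i)$ be the largest power of two dividing $i$, and for $0\leq j\leq N$ let
\[
I(j)=\{i\geq1:\ i\leq j<i+\tau(i)\}.
\]
These are the partial sums of the binary expansion of $j$, starting from its largest term. Thus $\#I(j)\leq n$, and the intervals $(i-\tau(i),i]$, $i\in I(j)$, partition $(0,j]$. For $k\in\mathcal{K}$, call a pair of words $(\omega,\omega')$ \emph{$k$-good} if
\[
\omega_i=\omega_i'\ \text{ for all }i>k,\qquad\omega_i\neq\omega_i'\ \text{ for all }i\in I(k).
\]
For nonempty subsets $\sA,\sB$ of a finite abelian group, the collision probability $\cp(\sA,\sB)$ is the probability that $x+y=x'+y'$, when $x,x'\in\sA$ and $y,y'\in\sB$ are independent and uniform. The following is proved in the appendix.

\begin{prop}\label{sumsets}
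There are positive integers $Q\leq e^{CN\log^3N}$ and $S\leq Q^2$, and nonempty sets $\sA_\omega,\sB_\omega\subset\Z_Q$ indexed by the words, with these properties.
\begin{enumerate}
\item[(a)] If $k\in\mathcal{K}$ and $(\omega,\omega')$ is $k$-good, then $\#(\sA_\omega+\sB_{\omega'})\lesssim S\Lambda^{-k}$.
\item[(b)] If $\kappa_k$ is the mean of $\cp(\sA_\omega,\sB_{\omega'})$ over all $k$-good pairs, then $\sum_{k\in\mathcal{K}}S\Lambda^{-k}\kappa_k\lesssim N$.
\end{enumerate}
\end{prop}

A \emph{site} is a point $\ba\in\Z^d\cap[0,T)^d$. Its word $\omega(\ba)$ has $i$th letter $\lfloor\ba_1/K^{i-1}\rfloor\bmod n'$, and we abbreviate $\sA_\ba=\sA_{\omega(\ba)}$, $\sB_\ba=\sB_{\omega(\ba)}$. Let $\mathcal{G}_k$ consist of the pairs of sites that lie in a common dyadic cube of side $t_k$ and whose words form a $k$-good pair. For a uniformly chosen pair of sites in a common cube of side $t_k$, the two words are uniformly distributed subject to agreeing beyond position $k$. Since $(1-1/n')^n\geq1/4$, it follows that
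\begin{equation}\label{goodpairs}
\#\mathcal{G}_k\sim T^dt_k^d,\qquad\sum_{(\ba,\bb)\in\mathcal{G}_k}\cp(\sA_\ba,\sB_\bb)=\kappa_k\,\#\mathcal{G}_k.
\end{equation}

\subsection{Placement of the bumps}

To turn additive coincidences into coincidences of shells we use rational points. The unit square has about $H^3$ rational points of denominator about $H$, but they are seen from a given lattice point in only about $H^2$ directions. Configurations with this feature are known from the study of pencils of lines; see \cite{RW}. Set
\[
X=QT,\qquad H=X^{4d+32},\qquad W=QXH,
\]
\[
\eta=H^{-5/2},\qquad\rho=H^{-11/4},\qquad\varepsilon=\frac{\rho}{W},\qquad\delta=\frac{Q}{NSH^3X^2W^2}.
\]
Then $X^{-7}H^{-5}\leq\delta\leq H^{-5}$. Writing $\ll$ when a ratio tends to zero as $N\rightarrow\infty$, we have
\begin{equation}\label{scales}
QH^{-3}\ll\rho\ll\eta,\qquad T^d\eta\ll(QH)^{-2},\qquad T^d\eta\rho\ll\delta,\qquad T\delta\ll\varepsilon,\qquad H^{-6}\ll\delta.
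\end{equation}

For the rest of this section $p$ and $q$ denote numerators and denominators. Let $\mathcal{F}'$ be the set of $(p,q)\in\Z^2\times\Z$ with
\[
q=Qh,\quad h\in\Z\cap[H,2H),\qquad p\in[0,q)^2,\quad p\equiv(1,0)\pmod Q.
\]
Each $h$ allows $h^2$ values of $p$. Let $\mathcal{F}\subset\mathcal{F}'$ be defined by $\gcd(p_1,p_2,q)=1$. A prime $\varpi$ that divides $p_1$ and $q$ divides $h$ but not $Q$, and such a prime divides exactly $h^2/\varpi^2$ of the vectors $p$. As $\sum_\varpi\varpi^{-2}<1/2$, we get $\#\mathcal{F}\geq\frac12\#\mathcal{F}'$, and so $\#\mathcal{F}\sim H^3$. Distinct elements of $\mathcal{F}$ give points $p/q$ at distance at least $(2QH)^{-2}$ from each other modulo $\Z^2$.

Identify $\R^2$ with $\R^2\times\{0\}\subset\R^d$, and write $(x_1,x_2)^\perp=(-x_2,x_1)$. Assign to the sites $\bb$ distinct vectors $\zeta_\bb\in\{\eta e_1,2\eta e_1,\dots,T^d\eta e_1\}$. To sites $\ba$ and $\bb$ we attach the random points
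\begin{equation}\label{points}
a=\ba+\frac pq+\varepsilon(jp+qm)^\perp,\qquad b=\bb+\zeta_\bb+\varepsilon\nu^\perp.
\end{equation}
Here $(p,q)$, $j$, $m$ and $\nu$ are independent, and uniformly distributed subject to
\begin{gather*}
(p,q)\in\mathcal{F},\qquad j\in\{0,\dots,Q-1\},\quad j\bmod Q\in\sA_\ba,\qquad m\in\{0,\dots,X-1\}^2,\\
\nu\in\{0,\dots,W-1\}^2,\quad\nu_1\bmod Q\in\sB_\bb.
\end{gather*}
Given the residue of $\nu_1$, the vector $\nu$ is uniform on $W^2/Q$ points. Both terms in \eqref{points} containing $\varepsilon$ are $O(\rho)$, so $|a-\ba|\leq3/2$ and $|b-\bb|\leq1/2$.

\begin{prop}\label{coincidences}
Let $(u,v)=(a+b,|a-b|^2)$ be attached to the pair of sites $(\ba,\bb)$, and let $(u',v')$ be attached, independently, to the pair $(\ba',\bb')$.
\begin{enumerate}
\item[(a)] If $(\ba,\bb)\in\mathcal{G}_k$, the values of $(u,v)$ are covered by $O\big((N\delta\Lambda^k)^{-1}\big)$ segments of the form $\{u_0\}\times[v_0,v_0+\delta]$.
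\item[(b)] $\E\big[\chi_{\{u\neq u'\}}|u-u'|^{-1}\big]\lesssim(1+|\ba+\bb-\ba'-\bb'|)^{-1}$.
\item[(c)] The event $\{u=u',\ |v-v'|\leq2T\delta\}$ is empty unless $(\ba,\bb)=(\ba',\bb')$. In that case its probability is $\lesssim\delta\big(1+NS\cp(\sA_\ba,\sB_\bb)\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\bc\in\Z^2$ consist of the first two coordinates of $\ba-\bb$, and put
\[
\bar u=\ba+\bb+\frac pq,\qquad y=\ba-\bb+\frac pq,\qquad\xi=jp+qm,\qquad z=\xi+\nu,\qquad\ell=m-j\bc.
\]
Then $a-b=y-\zeta_\bb+\varepsilon(2\xi-z)^\perp$. The first two coordinates of $y$ are $(p+q\bc)/q$, and $\xi=j(p+q\bc)+q\ell$. Hence $y\cdot\xi^\perp=(p+q\bc)\cdot\ell^\perp$, and
\begin{align}
u&=\bar u+\zeta_\bb+\varepsilon z^\perp,\label{uformula}\\
v&=|y-\zeta_\bb|^2-2\varepsilon\,y\cdot z^\perp+4\varepsilon(p+q\bc)\cdot\ell^\perp+O(T^d\eta\rho).\label{vformula}
\end{align}
By \eqref{scales} the error term is $\ll\delta$. Note also that $z_1\equiv j+\nu_1\pmod Q$.

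(a) The data $(p,q)$, $\ell$, $z$ determine $u$, and confine $v$ to an interval of length $\delta$. There are $O(H^3)$ choices of $(p,q)$. Since $|\ell|\lesssim X$, there are $O(X^2)$ choices of $\ell$. Since $|z|\lesssim W$ and $z_1\bmod Q\in\sA_\ba+\sB_\bb$, Proposition \ref{sumsets}(a) leaves $O(W^2S\Lambda^{-k}/Q)$ choices of $z$. The product is $O((N\delta\Lambda^k)^{-1})$ by the definition of $\delta$.

(b) Since $|u-\ba-\bb|\leq2$, it is enough to bound the expectation by a constant. We split into two events.

Suppose $\bar u\neq\bar u'$. Then $|\bar u-\bar u'|\geq(2QH)^{-2}$, so $|u-u'|\sim|\bar u-\bar u'|$ by \eqref{scales}. If $(p,q)=(p',q')$, this is $\gtrsim1$. Otherwise $|\bar u-\bar u'|$ is at least $\Delta=\operatorname{dist}(p/q-p'/q',\Z^2)>0$. To estimate $\E[\chi_{\{\Delta>0\}}\Delta^{-1}]$ we may replace $\mathcal{F}$ by $\mathcal{F}'$, at the cost of a factor $4$. Condition on $q=Qh$ and $q'=Qh'$, and let $D=\operatorname{lcm}(h,h')\geq H$. Modulo $\Z^2$, the point $p/q-p'/q'$ is then uniform on a coset of $D^{-1}\Z^2$ contained in $(QD)^{-1}\Z^2$. The points with $\Delta\geq1/D$ contribute $O(1)$, by comparison with the integral of $|x|^{-1}$ over the unit disc. The $O(1)$ remaining points contribute $O(D^{-2}\cdot QD)=O(1)$.

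Suppose $\bar u=\bar u'$. This forces $(p,q)=(p',q')$, which has probability $O(H^{-3})$. If $\bb\neq\bb'$, then $|u-u'|\gtrsim\eta\geq\rho$. If $\bb=\bb'$, then $|u-u'|=\varepsilon|z-z'|$. Conditionally on all variables but $\nu$, the vector $z-z'\in\Z^2$ has size $O(W)$ and takes each value with probability at most $Q/W^2$. So the conditional expectation of $\chi_{\{z\neq z'\}}|z-z'|^{-1}$ is $O(Q/W)$. In both cases the contribution is $O(H^{-3}Q/\rho)=O(1)$.

(c) The discussion in (b) shows that $u=u'$ forces $\bar u=\bar u'$, $(p,q)=(p',q')$, $\bb=\bb'$ and $z=z'$, and hence also $\ba=\ba'$. If moreover $|v-v'|\leq2T\delta$, then \eqref{vformula} and $T\delta\ll\varepsilon$ imply
\begin{equation}\label{line}
(p+q\bc)\cdot(\ell-\ell')^\perp=0,
\end{equation}
because the left side is an integer.

Consider the part of the event where $\ell=\ell'$. It requires the independent events $(p,q)=(p',q')$ and $j+\nu_1\equiv j'+\nu_1'\pmod Q$, of probabilities $O(H^{-3})$ and $\cp(\sA_\ba,\sB_\bb)$. Condition on the residue of $\nu_1'$ and on all variables other than $m',\nu'$. The equations $\ell=\ell'$ and $z=z'$ then determine $m'$ and $\nu'$, so they hold with probability at most $X^{-2}QW^{-2}$. The total is $O(NS\delta\cp(\sA_\ba,\sB_\bb))$.

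For the part where $\ell\neq\ell'$, condition on $j,m,j',m'$. For each $q$, equation \eqref{line} confines $p$ to a line, which leaves at most $2H$ values. Thus \eqref{line} has probability $O(H^{-1})$. The conditions $(p',q')=(p,q)$ and $z'=z$ contribute further factors $O(H^{-3})$ and $QW^{-2}\leq H^{-2}$. The total is $O(H^{-6})=O(\delta)$.
\end{proof}

\subsection{The second moment estimate}

\begin{proof}[Proof of Theorem \ref{example}]
Let $\phi=\chi_{B(0,\delta)}/|B(0,\delta)|$, and with $a,b$ as in \eqref{points} define
\[
f(x)=\sum_\ba\E\,\phi(x-a),\qquad g(x)=\sum_\bb\E\,\phi(x-b).
\]
Both functions have integral $T^d$, are supported in $B(0,2\sqrt d\,T)$, and are $O(\delta^{-d})$. Also $\log(1/\delta)\lesssim\log X\lesssim N\log^3N$.

We use the radii $\sqrt s\,t_k$, $k\in\mathcal{K}$, with a parameter $s\in[4d,8d]$ to be chosen at the end. Let
\[
V_k(u,v)=\big\{(x,s)\in\R^d\times[4d,8d]:\ \big||2x-u|^2+v-2st_k^2\big|\leq\delta t_k\big\}.
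\]
For pairs in $\mathcal{G}_k$ we have $v\leq4dt_k^2$. Hence $|V_k(u,v)|\sim\delta t_k^{d-1}$, and $|2x-u|\lesssim t_k$ on this set. If $(x,s)\in V_k(u,v)$, then by \eqref{parallelogram} the point $(x-a,x-b)\in\R^{2d}$ is within $\delta/4$ of the sphere of radius $\sqrt s\,t_k$ about the origin. The ball of radius $\delta$ about that point meets the sphere in a set of normalized measure $\gtrsim(\delta/t_k)^{2d-1}$. Therefore
\begin{equation}\label{Zk}
\A_{\sqrt s\,t_k}(f,g)(x)\gtrsim Z_k(x,s):=\delta^{-1}t_k^{1-2d}\sum_{(\ba,\bb)\in\mathcal{G}_k}\E\,\chi_{V_k(u,v)}(x,s).
\end{equation}
The union of the sets $V_k(u,v)$ over one segment of Proposition \ref{coincidences}(a) still has measure $O(\delta t_k^{d-1})$. Since $\Lambda^k=t_k^{2d-1}$, \eqref{goodpairs} gives
\begin{equation}\label{first}
\int Z_k\sim T^d,\qquad|\{Z_k>0\}|\lesssim T^dt_k^d\cdot\frac{\delta t_k^{d-1}}{N\delta\Lambda^k}=\frac{T^d}{N}.
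\end{equation}

We claim that
\begin{equation}\label{second}
\int\Big(\sum_{k\in\mathcal{K}}Z_k\Big)^2\lesssim N^2T^d.
\end{equation}
Let $l\leq k$, let $(\ba,\bb)\in\mathcal{G}_k$ and $(\ba',\bb')\in\mathcal{G}_l$, and put $V=V_k(u,v)\cap V_l(u',v')$. This set is empty unless $|\ba+\bb-\ba'-\bb'|\lesssim t_k$. Observe that each value of $\ba+\bb$ comes from $O(t_k^d)$ pairs in $\mathcal{G}_k$. For fixed $x$, the section of $V$ has length at most $\delta/t_k$. Eliminating $s$, we see that it is empty unless $|2x-u'|\lesssim t_l$ and
\begin{equation}\label{eliminate}
\Big||2x-u'|^2+v'-\frac{t_l^2}{t_k^2}\big(|2x-u|^2+v\big)\Big|\leq2\delta t_l.
\end{equation}

\textbf{Case $l<k$.} The expression in \eqref{eliminate} has the form $c_1|x-x_0|^2+c_2$ with $3\leq c_1\leq4$. For fixed $x_3,\dots,x_d$, the condition confines $(x_1,x_2)$ to a disc or annulus of area $O(\delta t_l)$. So $|V|\lesssim\delta^2t_l^{d-1}/t_k$. Each pair in $\mathcal{G}_l$ interacts with $O(t_k^{2d})$ pairs in $\mathcal{G}_k$, and thus
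\[
\int Z_kZ_l\lesssim\delta^{-2}(t_kt_l)^{1-2d}\cdot T^dt_l^d\cdot t_k^{2d}\cdot\frac{\delta^2t_l^{d-1}}{t_k}=T^d.
\]

\textbf{Case $l=k$.} Now the expression is affine in $x$, with gradient $4(u-u')$. If $u\neq u'$, we get $|V|\lesssim\delta^2t_k^{d-1}|u-u'|^{-1}$. If $u=u'$, then $|V|\lesssim\delta t_k^{d-1}$, and $V$ is empty unless $|v-v'|\leq2T\delta$. By Proposition \ref{coincidences}(b), (c) and \eqref{goodpairs},
\begin{align*}
\int Z_k^2&\lesssim t_k^{1-3d}\,\#\mathcal{G}_k\Big(t_k^d\sum_{y\in\Z^d,\ |y|\lesssim t_k}\frac1{1+|y|}+1+NS\kappa_k\Big)\\
&\lesssim T^d\big(1+NS\Lambda^{-k}\kappa_k\big).
\end{align*}
Summing the two cases and using Proposition \ref{sumsets}(b) proves \eqref{second}.

By \eqref{first} there is $c>0$ such that $\int_{\{Z_k\geq cN\}}Z_k\gtrsim T^d$ for every $k\in\mathcal{K}$. Let $\Omega=\{\max_kZ_k\geq cN\}$. The Cauchy-Schwarz inequality and \eqref{second} give
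\[
NT^d\lesssim\int_\Omega\sum_{k\in\mathcal{K}}Z_k\lesssim|\Omega|^{1/2}NT^{d/2},
\]
so $|\Omega|\gtrsim T^d$. Fix $s$ for which $\{x:(x,s)\in\Omega\}$ has measure $\gtrsim T^d$. By \eqref{Zk}, the functions $f(\sqrt s\,T\,\cdot)$ and $g(\sqrt s\,T\,\cdot)$ and the dyadic radii $E=\{t_k/T:k\in\mathcal{K}\}$ have all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corner}, (iii)$\Rightarrow$(i)]
Suppose $\alpha+\beta<1$. For $n\geq n_0\geq2$, let $f_n,g_n$ be given by Theorem \ref{example} with $N=2^n$. Put $L_n=n^32^n$ and
\[
f=\sum_{n\geq n_0}n^{-2}L_n^{-\alpha}f_n,\qquad g=\sum_{n\geq n_0}n^{-2}L_n^{-\beta}g_n.
\]
We have $\int\Phi_\alpha(L_n^{-\alpha}f_n)\lesssim1$. Since $\Phi_\alpha$ is convex and vanishes at $0$, the function $\Phi_\alpha(f)$ is integrable, and so is $\Phi_\beta(g)$. On a set $\Omega_n\subset B(0,2)$ of measure at least $c$,
\[
\sup_{k\leq0}\A_{2^k}(f,g)\geq c\,n^{-4}L_n^{-\alpha-\beta}2^n,
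\]
and the right side tends to infinity. The supremum is therefore infinite on $\limsup_n\Omega_n$, a set of measure at least $c$. Each average is finite almost everywhere by Proposition \ref{L1}. Hence $\limsup_{k\rightarrow-\infty}\A_{2^k}(f,g)=\infty$ on a set of positive measure, and (iii) fails.
\end{proof}

\section*{Appendix: Proof of Proposition \ref{sumsets}}

The construction makes the size of a sumset carry out a binary search for the last position at which two words differ. The sets $I(j)$ encode the dyadic decomposition familiar from the Rademacher-Menshov argument.

\begin{proof}
By Ingham's theorem \cite{ingham}, for large $x$ the interval $[x,x+x^{2/3}]$ contains $\gtrsim x^{2/3}/\log x$ primes. Since $\Lambda\geq N^6$, there are at least $N^2$ primes in $[\Lambda,(1+N^{-2})\Lambda]$. A \emph{new modulus of weight $w$} will mean the $w$th power of one of these primes that has not been used before. The weights of all our moduli will add up to at most $N^2$. So the primes do not run out, and any product of distinct moduli of total weight $w$ lies between $\Lambda^w$ and $3\Lambda^w$.

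For nonempty subsets of a finite abelian group define
\[
\mathfrak r(\sA,\sB)=\frac{\#\sA\,\#\sB}{\#(\sA+\sB)},\qquad\mathfrak e(\sA,\sB)=\#\sA\,\#\sB\,\cp(\sA,\sB).
\]
Thus $\mathfrak e$ is the number of solutions of $x+y=x'+y'$ divided by $\#\sA\,\#\sB$. Both quantities are multiplicative under Cartesian products. Both equal $m$ for the pair $(\Z_m,\Z_m)$, and both equal $1$ if one of the sets is a point.

We start with the trivial group and $\sA_\omega=\sB_\omega=\{0\}$, and enlarge the group by three kinds of operations. We record their effect on $\mathfrak r$ and $\mathfrak e$ for the pair $(\sA_\omega,\sB_{\omega'})$, writing $\chi_i=1$ if $\omega_i\neq\omega_i'$ and $\chi_i=0$ otherwise.

\emph{Inequality test at $i$.} For each letter $c\in\Z_{n'}$, take a new modulus $m_c$ of weight $\tau(i)$ and multiply the group by $\Z_{m_c}$. Multiply $\sA_\omega$ by $\Z_{m_c}$ if $\omega_i=c$, and by $\{0\}$ otherwise. Multiply $\sB_{\omega'}$ by $\Z_{m_c}$ if $\omega_i'\neq c$, and by $\{0\}$ otherwise. This multiplies $\mathfrak r$ and $\mathfrak e$ by $m_{\omega_i}^{\chi_i}$.

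\emph{Equality test at $i$.} Do the same, with the condition $\omega_i'=c$ in place of $\omega_i'\neq c$. This multiplies $\mathfrak r$ and $\mathfrak e$ by $m_{\omega_i}^{1-\chi_i}$.

\emph{Coloring at $i$.} Take a new modulus $m$ of weight $\tau(i)$ and a uniformly random function $F$ from the current group to $\Z_m$, independent of earlier choices. Multiply the group by $\Z_m$. Replace $\sA_\omega$ by $\{(x,F(x)):x\in\sA_\omega\}$ and $\sB_{\omega'}$ by $\sB_{\omega'}\times\{0\}$. The sumset grows by a factor of at most $m$, so the new value of $\mathfrak r$ is at least $\max\{1,\mathfrak r/m\}$. A solution of $x+y=x'+y'$ with $x\neq x'$ survives with probability $1/m$. So the new value of $\mathfrak e$ has conditional expectation $1+(\mathfrak e-1)/m\leq1+\mathfrak e/m$.

We perform $N$ steps. Step $j$ consists of an inequality test at every $i$ with $i+\tau(i)=j$, then an equality test at $j$, and then a coloring at $j$. Each operation occurs at most once at each position, so the total weight is at most
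\[
(2n'+1)\sum_{i\leq N}\tau(i)\lesssim Nn^2,
\]
which is less than $N^2$ for large $N$. The moduli are pairwise coprime. Hence the final group is cyclic, of order $Q$ with $\log Q\lesssim Nn^2\log\Lambda\lesssim N\log^3N$.

Whatever the words are, an inequality test multiplies $\#\sA_\omega$ by one modulus and $\#\sB_{\omega'}$ by $n'-1$ moduli. An equality test multiplies each by one modulus, and a coloring changes neither. So the final products $\#\sA_\omega\,\#\sB_{\omega'}$ are not random, and they are all comparable to each other. Let $S\leq Q^2$ be the least of them.

Fix $k\in\mathcal{K}$ and a $k$-good pair, and put
\[
R_j=\sum_{i\in I(j)}\tau(i)\chi_i,\qquad0\leq j\leq N.
\]
Then $R_k=k$, and $R_N=N\chi_N=0$ because $k<N$. If $j\neq k$, then $k\notin I(j)$ because $\tau(k)=1$. In that case the intervals $(i-\tau(i),i]$ with $i\in I(j)$ and $\chi_i=1$ are disjoint subsets of $(0,k-1]$, so $R_j\leq k-1$.

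Let $\mathfrak r_j,\mathfrak e_j$ be the values after step $j$, with $\mathfrak r_0=\mathfrak e_0=1$. Let $\lambda_j$ be the product of the factors from the tests of step $j$, divided by the modulus of its coloring. This number is not random, and
\begin{equation}\label{recursion}
\mathfrak r_j\geq\max\{1,\lambda_j\mathfrak r_{j-1}\},\qquad\E\,\mathfrak e_j\leq1+\lambda_j\E\,\mathfrak e_{j-1}.
\end{equation}
The signed total weight of the moduli in $\lambda_j$ is
\[
\sum_{i:\ i+\tau(i)=j}\tau(i)\chi_i+\tau(j)(1-\chi_j)-\tau(j)=R_{j-1}-R_j.
\]
Therefore $\prod_{i>j}\lambda_i\sim\Lambda^{R_j-R_N}=\Lambda^{R_j}$, with absolute constants. Iterating \eqref{recursion},
\[
\mathfrak r_N\geq\prod_{i>k}\lambda_i\gtrsim\Lambda^k,\qquad
\E\,\mathfrak e_N\leq\sum_{j=0}^N\prod_{i>j}\lambda_i\lesssim\Lambda^k+N\Lambda^{k-1}\lesssim\Lambda^k.
\]
The first bound gives (a) for every choice of the colorings. The second gives $\E\,\kappa_k\lesssim\Lambda^k/S$ for each $k\in\mathcal{K}$. So the sum in (b) has expectation $O(N)$, and some choice of the colorings satisfies (b).
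\end{proof}

\end{document}
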